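\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\id}{\operatorname{id}}

\title[Traces of Legendrian loops]{The contact homology of the trace of a Legendrian loop, without flow trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ekholm and K\'alm\'an expressed the differential graded algebra (DGA) of the Legendrian torus traced out by a loop of Legendrian knots through the DGA of the knot and the monodromy of the loop. We give a short proof of their formula which uses no flow trees, Morse--Bott analysis or abstract perturbations. For a suitable almost complex structure, holomorphic disks project to orientation preserving maps with boundary on a knot diagram. An Euler characteristic count then shows that the formula is determined by disks which stay near a crossing or a Reidemeister move.
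\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}
Give the $1$-jet space $J^1(M)=T^\ast M\times\R$ of a manifold $M$ its standard contact form. The contact homology of a closed Legendrian submanifold of $J^1(M)$ is the homology of a DGA whose generators are Reeb chords and whose differential counts holomorphic disks \cite{Ch,EES3}. For knots in $J^1(\R)$ this count is combinatorial. So is the effect of an isotopy: by composing Chekanov's maps for the Reidemeister moves, K\'alm\'an \cite{K} assigned a monodromy operator to a generic loop of Legendrian knots.

A loop $\gamma(t)$, $t\in S^1$, based at $L$ also defines a Legendrian torus $\Sigma_\gamma(L)\subset J^1(S^1\times\R)$, its \emph{trace}, whose front over $t$ is the front of $\gamma(t)$. Identifying $S^1\times\R$ with an annulus in the plane places the trace in $J^1(\R^2)$. The two constructions are related as follows.

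\begin{thm}[Ekholm--K\'alm\'an {\cite[Theorem 1.1]{EK}}]\label{t:main}
Let $\gamma$ be a loop of Legendrian knots in $J^1(\R)$ based at $L$. Write $\A=\Z_2[H_1(L)]\la c_1,\dots,c_r\ra$ for the DGA of $L$, $\pa$ for its differential, and $\phi\colon\A\to\A$ for the monodromy of $\gamma$. Both in $J^1(S^1\times\R)$ and in $J^1(\R^2)$, the DGA of $\Sigma_\gamma(L)$ is stable tame isomorphic to
\[
\Z_2[H_1(L\times S^1)]\la c_1,\dots,c_r,\hat c_1,\dots,\hat c_r\ra,\qquad |\hat c_i|=|c_i|+1,
\]
with differential
\[
\Delta c_i=\pa c_i,\qquad \Delta\hat c_i=c_i+\phi(c_i)+\Gamma_\phi(\pa c_i).
\]
Here $\Gamma_\phi$ is linear over the coefficients, $\Gamma_\phi(c_i)=\hat c_i$, and $\Gamma_\phi(\alpha\beta)=\Gamma_\phi(\alpha)\phi(\beta)+\alpha\Gamma_\phi(\beta)$.
\end{thm}

Theorem \ref{t:main} is proved in Section \ref{S:algebra}. For links see Remark \ref{r:links}.

The proof in \cite{EK} rests on the correspondence between disks and flow trees \cite{E}. It analyzes a Morse--Bott limit of trees, builds an abstract perturbation, compares it with a geometric one, and then examines the trees of six moves. Pan and Rutherford \cite[Proposition 2.8]{PR} found an algebraic substitute for abstract perturbations: a triangular mapping cylinder DGA is determined by the map it defines. Lemma \ref{l:cyl} below is a variant of their result. One must still find the map for each piece of the loop, and for this the literature uses flow trees \cite[Section 6]{EK}, \cite[Section 6]{EHK}. The cellular DGA \cite{RS} also rests on flow trees.

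We find these maps by two elementary arguments, which we have not seen elsewhere. First, we choose an almost complex structure for which every disk projects to an orientation preserving map into the plane of the knot diagram. Cutting such a map along a few vertical lines gives an index inequality (Lemma \ref{l:index}), which excludes all but local disks from the relevant part of the differential. Second, the local disks at a triple point need not be counted. Their numbers are forced by the chain map equation once an auxiliary knot is drawn around the triple point.

The remaining ingredients are known. The model of a trace with minima at its ends and a maximum in between, the confinement of its disks, and the count of its strips go back to \cite[Section 4.3]{EES2} and \cite[Section 2.4]{EES3}; compare also \cite{DG,HS}. Sivek \cite{Si} cut polygons along vertical lines to decompose the DGA of a knot. The cancellation in Subsection \ref{s:concat} is the one used in \cite[Section 7]{EK}. No result of \cite{E,EHK,EK,PR} is assumed.

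Section \ref{S:background} lists the standard facts that we use. In Section \ref{S:model} we construct a model of the trace, and in Section \ref{S:disks} we study its disks. Section \ref{S:moves} identifies the map of each piece of the loop, and Section \ref{S:algebra} puts the pieces together.

\section{Background}\label{S:background}
In this section we fix conventions and state the foundational results on disks, on stable tame isomorphism, and on Reidemeister moves.

\subsection{Holomorphic disks}
Let $\Lambda\subset J^1(M)$ be a closed Legendrian whose projection to $T^\ast M$ has only transverse double points. An almost complex structure $J$ on $T^\ast M$ is \emph{adapted} if it is compatible with the symplectic form, has finite geometry at infinity, and is standard near each double point in coordinates in which the two sheets are real analytic.

By a \emph{disk} we mean a non-constant $J$-holomorphic disk with boundary on the projection of $\Lambda$ and with boundary punctures at double points, exactly one of them positive. Run counterclockwise, the boundary jumps from the lower to the upper sheet at the positive puncture, and from the upper to the lower sheet at the negative ones. The area of a disk is the length of its positive chord minus the lengths of its negative chords. A \emph{broken disk} is a tree of one or more disks joined at matching punctures. If its positive puncture is $c$, its negative punctures are $c_1,\dots,c_k$, and its boundary closed up by capping paths has class $A$, then it \emph{represents} the monomial $Ac_1\cdots c_k$ and has formal dimension $|c|-|A|-\sum|c_i|-1$. We use three facts.

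\begin{itemize}
\item[(A)] An open dense set of adapted structures is regular. For these, counting disks of dimension $0$ defines the DGA of $\Lambda$. Its stable tame isomorphism class depends only on the Legendrian isotopy class of $\Lambda$ \cite[Theorem 1.1, Proposition 2.3]{EES3}.
\item[(B)] Let $J$ be adapted and let $J'$ be a sufficiently small regular perturbation of it. Every monomial in the $J'$-differential of a chord is represented by a broken $J$-disk. If the broken $J$-disks of dimension $0$ representing a given monomial are all unbroken and transversely cut out, their number is its coefficient. This is Gromov compactness \cite[Section 2.3]{EES3} together with the implicit function theorem.
\item[(C)] Disks in $\C$ are transversely cut out, and the rigid ones are Chekanov's immersed polygons \cite{ENS}. Suppose that $\dim M=2$ and that a disk lies in a $J$-complex curve $F\cong\C$ which meets the sheets cleanly in curves. If its formal dimensions in $F$ and in $T^\ast M$ agree, then it is transversely cut out in $T^\ast M$. Indeed, its normal operator is a Cauchy--Riemann operator of index $0$ on a line bundle over a punctured disk, and is therefore invertible \cite[Sections 11 and 13]{Se}.
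\end{itemize}

\subsection{Cancellation}
A free DGA with finitely many ordered generators is \emph{triangular} if the differential of each generator involves only earlier ones. The next lemma is due to Chekanov \cite{Ch}. See also \cite[Theorem 2.1]{RS}, and \cite{ENS} for group ring coefficients.

\begin{lma}\label{l:cancel}
Suppose that $\pa a=b+v$ in a triangular DGA, where $a$ and $b$ are generators and $v$ involves only generators before $b$. The quotient by the ideal $(a,\pa a)$ is triangular on the other generators. The quotient map is a quasi-isomorphism, and the two DGAs are stable tame isomorphic.
\end{lma}

\subsection{Monodromy}\label{s:mono}
The \emph{diagram} of a Legendrian knot is its Lagrangian projection. Consider an isotopy from $L_-$ to $L_+$ with at most one Reidemeister move of the diagram, and follow the crossings through it. Its \emph{holonomy} is the following DGA map $h\colon\A_-\to\A_+$, see \cite{Ch} and \cite[Section 3]{K}.
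\begin{itemize}
\item \emph{No move.} Every generator is fixed.
\item \emph{Triple point.} Let $a$ be the crossing of the top and bottom strands, $b_1$ that of the top and middle strands, and $b_2$ that of the middle and bottom strands. Depending on the type of the move, $h(a)=a$ or $h(a)=a+b_1b_2$. The other generators are fixed.
\item \emph{A bigon disappears.} Let $a$ be its positive and $b$ its negative corner. Then $\pa a=b+v$, where $v$ involves neither $a$ nor $b$. The holonomy is the quotient map $\tau$ of Lemma \ref{l:cancel}. Thus $\tau(a)=0$, $\tau(b)=v$, and the other generators are fixed.
\item \emph{A bigon appears.} Now $\tau$ maps $\A_+$ to $\A_-$, and $h(c)$ is $c$ plus words containing $a$ \cite[Remark 3.4]{K}. We only use that $\tau h=\id$.
\end{itemize}
In these formulas the capping paths move with the knot, and are chosen so that the small bigon or triangle has trivial homology class. Other choices multiply generators by elements of $H_1(L)$. We fix capping paths at the ends of each isotopy and include these rescalings in $h$. The monodromy $\phi$ is the composition of the holonomies around the loop.

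The same formulas give DGA maps for links. There a capping path is replaced by paths from the two ends of the chord to base points on the components, see \cite{Ng}.

\section{A model for the trace}\label{S:model}
In this section we deform the loop so that its trace has isolated Reeb chords, and we choose an almost complex structure. Homotopic loops have Legendrian isotopic traces, so nothing is lost.

Write the contact form on $J^1(S^1\times\R)$ as $dz-\eta\,dt-y\,dx$, and put $\zeta=t+i\eta$ and $w=x+iy$. On the trace of a loop $(x,y,z)$ we have $\eta=\pa_tz-y\,\pa_tx$. A Reeb chord of the trace is therefore a double point of one of the diagrams at which the two values of $\eta$ agree.

\subsection{Subdividing and scaling}
Choose points $t_0<s_0<t_1<\dots<s_{N-1}<t_N$ going once around $S^1$, with $N\ge2$. Reparametrize $\gamma$ so that it is stationary near $[t_j,s_j]$, where it equals a generic knot $L_j$, and so that it has at most one move on $I_j=[t_j,t_{j+1}]$. Here $L_0=L_N=L$. We may assume that the strands of $L_j$ are straight and not vertical near the crossings.

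Replace $(x,y,z)$ by $(x,fy,fz)$, where $f(t)>0$ and $f(t_j)=1$. This replaces $\eta$ by $f'z+f\eta$. Let $f$ be constant on short closed intervals around the points $t_j$ and $s_j$, which we call \emph{plateaus}. Let $f'>0$ on the rest of $[t_j,s_j]$ and $f'<0$ on the rest of $[s_j,t_{j+1}]$. By taking $f(s_j)$ large, we can make $-f'/f$ as large as we like wherever $\gamma$ is not stationary. Along $\gamma$ the function $\eta$ is bounded and chord lengths are bounded below. So we can arrange that, at every double point of every scaled diagram $D_t$, the difference $\eta_{\rm upper}-\eta_{\rm lower}$ has the sign of $f'$.

\subsection{Straightening the diagrams}
Fix $I=I_j$. Let $t_\ast\in I$ be the moment of the move, or any moment if there is no move. After a generic rotation of the plane, the vertical tangencies of $D_{t_\ast}$ are non-degenerate and occur away from its multiple points, and no two of all these special points lie on one vertical line. Draw finitely many vertical lines such that there is exactly one special point between consecutive lines, and none beyond the outermost ones. We call the regions between the lines \emph{slabs}. Apart from one strand with a vertical tangency, a \emph{cap}, in some of the slabs, all strands in the slabs are graphs.

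By isotopy extension there are diffeomorphisms $\psi_t$ of the plane, $t\in I$, with $\psi_{t_\ast}$ a rotation, such that the \emph{straightened diagram} $\psi_t^{-1}(D_t)$ does not depend on $t$, with one exception. For $t$ near $t_\ast$ the move takes place in the interior of its slab, where the strands remain graphs. We take the velocity field $X_t=(\pa_t\psi_t)\circ\psi_t^{-1}$ to be compactly supported and to vanish on the plateaus. Over $I$, define
\[
\pi(\zeta,w)=\psi_t^{-1}(w).
\]

\subsection{Isolating the Reeb chords}
Let $\chi$ be a function on $L_j$ which equals $1$ near the upper endpoints of the chords, and is supported in arcs about these points so short that they avoid all other strands and all the vertical lines. Let $k(t)$ equal $(t-t_j)^2$ near the plateau of $t_j$ and $-(t-s_j)^2$ near the plateau of $s_j$. Cut $k$ off slightly further out, where $\gamma$ is still stationary and $f'\neq0$. Add $\epsilon k\chi$ to $z$ and $\epsilon k\,d\chi/dx$ to $y$, and call the resulting trace $\Sigma$.

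For small $\epsilon>0$ this changes the straightened diagrams only by small wiggles, away from the lines and the crossings, which leave the strands graphs. At double points, $\eta_{\rm upper}-\eta_{\rm lower}$ is now positive on $(t_j,s_j)$ and negative on $(s_j,t_{j+1})$. Hence $\Sigma$ has one chord over $t_j$ and one over $s_j$ for each crossing of $L_j$, and no others. On the plateaus
\begin{equation}\label{e:eta}
\eta=\epsilon k'(t)\chi,
\end{equation}
so near each chord the two sheets are products of straight lines.

When $I=I_j$ is fixed we write $L_-=L_j$ and $L_+=L_{j+1}$. The chords over $t_j$, $s_j$ and $t_{j+1}$ which belong to a crossing $c$ are denoted $c_-$, $\hat c$ and $c_+$, and are said to have \emph{type} $c$. Take capping paths with $t$ constant. The degree of a chord is the signed number of cusps on its capping path, plus the Morse index of the height difference of its sheets, minus $1$ \cite[Lemma 3.4]{EES1}. In the $t$-direction the height difference has minima at the $t_j$ and maxima at the $s_j$. Thus
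\begin{equation}\label{e:deg}
|c_\pm|=|c|,\qquad|\hat c|=|c|+1.
\end{equation}

\subsection{The almost complex structure}
The planes $H=\ker d\pi$ are spanned by $\pa_t+X_t$ and $\pa_\eta$, and $\omega=dt\wedge d\eta+dx\wedge dy$ takes the value $1$ on this pair. Since $dt=0$ on the symplectic complement $H^\omega$, the map $dw\colon H^\omega\to\C$ is a symplectic isomorphism. Define $J$ on $H$ by $J(\pa_t+X_t)=\pa_\eta$, and on $H^\omega$ by requiring $dw$ to be complex linear. Then $J$ is compatible with $\omega$, and it has the following properties.
\begin{itemize}
\item[(J1)] It is standard in the coordinates $(\zeta,w)$ over the plateaus.
\item[(J2)] The fibers of $\pi$ are $J$-complex, with holomorphic coordinate $\zeta$.
\item[(J3)] If $u$ is $J$-holomorphic, then at each point $d(\pi\circ u)$ is zero or an orientation preserving isomorphism.
\end{itemize}
Property (J3) holds because $d\pi$ kills $H$ and preserves the orientation of the complex line $H^\omega$. By (J1), the structures over the intervals $I_j$ fit together. The result is invariant under translation in $\eta$ and standard for large $|w|$, so it is adapted to $\Sigma$.

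From now on disks are $J$-holomorphic, and $\Delta$ is the differential defined by a small regular perturbation $J'$ as in (B).

\section{Holomorphic disks on the model}\label{S:disks}
In this section we study a disk $u$ through its projections $u_0=\zeta\circ u$ and $u_1=\pi\circ u$.

\subsection{Confinement}
\begin{lma}\label{l:wall}
Let $\theta$ be one of the points $t_j$ or $s_j$. A disk either lies in the slice $\{\zeta=\theta\}$, or its interior misses the wall $\{t=\theta\}$. It lies in the slice if $\theta=t_j$ and its positive puncture is on the wall, or if $\theta=s_j$ and one of its negative punctures is on the wall.
\end{lma}

\begin{proof}
Near the wall $u_0$ is holomorphic by (J1). By \eqref{e:eta}, $\Sigma$ meets the wall only at $\eta=0$. If $u_0$ is constant near an interior point on the wall, it is constant by unique continuation, and $u$ lies in the slice. Otherwise the set of $\eta$ for which $\theta+i\eta$ is the image of an interior point is open and bounded, and has no boundary point other than $0$. So this set is empty.

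Near a puncture on the wall, the lower sheet projects to the real axis. The upper sheet projects to a line of positive slope if $\theta=t_j$, and of negative slope if $\theta=s_j$. If $u_0$ is not constant, it covers a sector which starts on the line of the outgoing sheet and extends counterclockwise to the line of the incoming sheet. In both cases of the statement this sector contains a vertical direction, contradicting the first part.
\end{proof}

\begin{cor}\label{c:pieces}
The chords over $t_j$ generate a sub-DGA which is the DGA $\A_j$ of $L_j$. The chords over $I_j$ generate a sub-DGA $\CC_j$. In both, only coefficients from $\Z_2[H_1(L)]$ occur.
\end{cor}

\begin{proof}
By Lemma \ref{l:wall}, a broken disk with positive puncture over $I_j$ stays over $I_j$. If the positive puncture is over $t_j$, it is a broken disk in the slice with boundary on the diagram of $L_j$. By \eqref{e:deg} its formal dimension is the same in the slice. By (C), those of dimension $0$ are Chekanov's polygons, and they are transversely cut out. Now apply (B).
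\end{proof}

\subsection{Area and index}\label{s:index}
Fix $I$ and consider disks over $I$. After a small shift of the vertical lines, $u_1$ and its restriction to the boundary are transverse to them. By (J3), $u_1$ is then an orientation preserving local diffeomorphism along the preimage of the lines. We call $u$ \emph{local} if this preimage is empty.

For a crossing $c$, let $\ell(c)$ be the length of the corresponding chord at time $t_\ast$. For both corners of the bigon of a move, this means the length at the tangency.

\begin{lma}\label{l:area}
If a disk has positive puncture of type $c$ and negative punctures of types $c_1,\dots,c_k$, then $\ell(c)\ge\sum\ell(c_i)$, with equality exactly when the disk is local.
\end{lma}

\begin{proof}
Deform the boundary of $u_1$, inside the slabs, onto the straightened diagram at time $t_\ast$. By Stokes' theorem, $\ell(c)-\sum\ell(c_i)=\sum_Rn_R\operatorname{area}(R)$, where $R$ runs over the bounded regions of this diagram and $n_R$ is the winding number. Each $R$ meets one of the lines, and $n_R$ is the number of preimages under $u_1$ of any point of $R$ on that line. So $n_R\ge0$, and all $n_R$ vanish exactly when $u$ is local.
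\end{proof}

Next follow the tangent line of the strand on which the boundary of $u_1$ lies, once around the boundary. At each puncture, turn it counterclockwise by less than $180^\circ$ from the incoming to the outgoing strand. Let $\rho(u)$ be the degree of this loop in $\R P^1$, and put $\delta(u)=\rho(u)-1$. A convex polygon has $\delta=1$. In general, the definition of the degrees of crossings by rotation numbers \cite{ENS} gives $\delta(u)=|c|-|A|-\sum|c_i|$, where $c,c_i$ are the types of the punctures and $A$ is the homology class. Thus $\delta$ is additive over the components of a broken disk. By \eqref{e:deg}, a broken disk with positive puncture $\hat c$ has formal dimension
\begin{equation}\label{e:dim}
\delta(u)-\#\{\text{negative punctures at chords with hats}\}.
\end{equation}

We compute $\rho$ by counting, with signs, the passages of the tangent line through the vertical. In a slab without a cap these occur exactly at the punctures where the slope decreases, and each counts $+1$. Suppose that the move involves a bigon. The bigon itself has $\rho=2$, so the slope decreases at both of its corners. Hence at $a$ and $b$ the slope increases exactly at negative punctures of type $a$ and at positive punctures of type $b$. We call these punctures \emph{reversed}. In the absence of a bigon move, no puncture is reversed.

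The boundary of a local disk stays on the strands of one slab, and jumps to a higher sheet only once. So a local disk is one of the following:
\begin{itemize}
\item a strip with both punctures of the same type, with $\delta=0$;
\item for a bigon move, a strip from type $a$ to type $b$, with $\delta=1$, or from type $b$ to type $a$, with $\delta=-1$;
\item for a triple point, a triangle from type $a$ to types $b_1,b_2$. Here $\delta\ge0$, since the slope cannot increase at all three punctures.
\end{itemize}

\begin{lma}\label{l:index}
A non-local disk with $\beta$ reversed punctures has $\delta\ge1-\beta$.
\end{lma}

\begin{proof}
Along the preimage of the vertical lines the function $\operatorname{Im}u_1$ is strictly monotone. So the preimage contains no circles, and consists of $n\ge1$ disjoint arcs. They cut the disk into $n+1$ pieces, each mapping to one slab. They cut its boundary into $2n$ intervals, which we call \emph{chains}. Give a chain the weight $1+\nu$, where $\nu$ is the signed number of passages through the vertical along it. The total weight is $2n+\rho$.

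A chain has weight at least $1$, unless it runs clockwise around a cap, in which case it has weight $0$. We claim that the chains of each piece have total weight at least $2$, or at least $1$ if the piece has a reversed puncture. Summing over the pieces then gives $2n+\rho\ge2(n+1)-\beta$, as required.

If the piece touches both sides of its slab, two of its chains cross the slab, and each has weight at least $1$.

Otherwise, after a half turn of the picture, we may assume that it touches only the left side. Since $u_1$ preserves orientation, the arcs in the boundary of the piece run strictly downward along that side. So some chain ends higher on that side than it starts. If the slab has a cap, this chain runs counterclockwise around it and has weight $2$. If not, the chain has a puncture at which it jumps to a strand that meets the left side higher up. When the two strands cross once in the slab, the new one has the smaller slope at the crossing, so the weight is at least $2$. When they cross twice, either the slope decreases, and again the weight is at least $2$, or the puncture is reversed.
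\end{proof}

\subsection{Strips}
\begin{lma}\label{l:strip}
The chord $c_-$ has coefficient $1$ in $\Delta\hat c$. If $c$ is not involved in the move, so does $c_+$.
\end{lma}

\begin{proof}
Take a broken disk from $\hat c$ to the chord in question. By Lemma \ref{l:area} its components are local, so it is a sequence of strips. If it ends at $c_-$, it lies over $[t_j,s_j]$ by Lemma \ref{l:wall}. In either case the straightened diagram is stationary near $c$ at all relevant times.

The boundary of the broken disk consists of one path on each of the two strands through $c$. So its winding number about any point near $c$ and off these strands is zero. By (J3) no component has a negative winding number, so all of them have winding number zero. Using (J3) again, $du_1=0$ wherever $u_1$ is near $c$. For the first component, the set $u_1^{-1}(c)$ is therefore open, closed and non-empty. This component thus lies in the fiber $\pi^{-1}(c)$ and ends at $c_-$ or $c_+$. For reasons of area, no further component follows.

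In the coordinate $\zeta$ on the fiber, the two sheets are the graphs of $\eta_{\rm upper}(t)$ and $\eta_{\rm lower}(t)$. Between $s_j$ and the endpoint of $I$ in question they bound a bigon with positive corner at $s_j$. By (J2) and the Riemann mapping theorem there is exactly one such strip. It has trivial homology class, and it is transversely cut out by (C). Now apply (B).
\end{proof}

\section{The maps defined by the pieces}\label{S:moves}
In this section we extract a DGA map from the piece $\CC=\CC_j$ and compare it with the holonomy $h\colon\A_-\to\A_+$ of $I=I_j$.

\subsection{The form of the differential}\label{s:form}
Order the crossings of $L_-$ by $\ell$, putting $b$ before $a$ if a bigon disappears. Call a monomial \emph{plain} if none of its letters has a hat.

\begin{lma}\label{l:form}
The DGA $\A_-$ is triangular for this order. Moreover $\Delta\hat c=c_-+W_c$, where $W_c$ involves only generators of $\A_+$ and generators whose types come before $c$. The plain part of $W_c$ is as follows.
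\begin{itemize}
\item[{\rm(a)}] If $c$ is not involved in the move, it is $c_+$. For a bigon move there may in addition be monomials containing a letter of type $a$.
\item[{\rm(b)}] If a bigon disappears and $c=a$, it is zero.
\item[{\rm(c)}] For a triple point, it is a $\Z_2$-multiple of $c_+$ if $c=b_i$. If $c=a$, it is a $\Z_2$-combination of $a_+$ and the four words $(b_1)_\pm(b_2)_\pm$.
\end{itemize}
\end{lma}

\begin{proof}
Represent a monomial of $\Delta\hat c$ by a broken disk. If some component is non-local or a triangle, then by Lemma \ref{l:area} each letter has smaller $\ell$ than $c$. Otherwise the broken disk is a sequence of local strips, and the monomial is a single letter. By \eqref{e:dim} this letter is $c_\pm$, unless $c=a$ and the letter has type $b$. The same argument applies to $\Delta c_-$, where $\delta=1$. With Lemma \ref{l:strip} this gives the first two statements.

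By \eqref{e:dim}, a plain monomial has $\delta=0$. If there is no bigon move, local components have $\delta\ge0$, and the others have $\delta\ge1$ by Lemma \ref{l:index}. So all components are local, which gives (a) and (c).

For a bigon move we use instead the additive quantity
\[
\delta'=\delta+\#\{\text{negative punctures of type }a\}-\#\{\text{positive punctures of type }a\}.
\]
It vanishes on local disks. By Lemma \ref{l:index}, a non-local disk has $\delta'\ge1$ if its positive puncture is not of type $a$ or $b$. If it is of type $a$ or $b$, then there is no negative puncture of type $a$ by Lemma \ref{l:area}, and Lemma \ref{l:index} gives $\delta'\ge0$.

Consider a plain monomial with no letter of type $a$. For $c=a$ it would have $\delta'=-1$, which is impossible. As $W_a$ has no letter of type $a$, this proves (b). For $c\neq a,b$ it has $\delta'=0$. If there were a non-local component, the one closest to the positive puncture would start at a chord of type $c$ and contribute $\delta'\ge1$. So all components are local, which proves (a).
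\end{proof}

Cancel the pairs $(\hat c,c_-)$ one after the other by Lemma \ref{l:cancel}. The quotient is $\A_+$, and we obtain a DGA map
\[
r\colon\CC\to\A_+,\qquad r|_{\A_+}=\id,\quad r(\hat c)=0,\quad r(c_-)=r(W_c).
\]
Only the plain part of $W_c$ contributes to $r(c_-)$. From now on we drop the subscripts $\pm$ from the generators.

\subsection{Reidemeister moves}
\begin{lma}\label{l:moves}
If a bigon appears, then $\tau r=\tau h$ on $\A_-$. In all other cases $r=h$ on $\A_-$.
\end{lma}

In the case of a triple point, the choices of Section \ref{S:model} are to be made as described in the proof.

\begin{proof}
If there is no move, this is Lemma \ref{l:form}(a). If a bigon appears, the same statement gives $\tau r=\id=\tau h$, because $\tau(a)=0$.

If a bigon disappears, then $r(a)=0$ by (b). So by (a), $r$ fixes all crossings other than $a$ and $b$. Finally $0=\pa r(a)=r(b+v)=r(b)+v$, and hence $r=\tau$.

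For a triple point, (a) and (c) show that $r$ fixes the crossings outside the move, and that
\[
r(a)=m_0a+m\,b_1b_2,\qquad r(b_i)=m_ib_i,\qquad m,m_0,m_1,m_2\in\Z_2.
\]
To find these four numbers, take a small circle around the triple point of $\gamma$ and remove from it a short arc that misses the strands. Complete the rest to a generic immersed curve of zero signed area, and lift this curve to a Legendrian knot $K$ lying above all the knots $\gamma(t)$. Choose $I$ so short that the link $\gamma(t)\cup K$ has no other move and the three crossings stay close to the center of the circle.

Make the choices of Section \ref{S:model} over $I$ for this link, and obtain those for the knot by forgetting $K$. The arguments so far concern one interval at a time, and apply unchanged to the link. (To get a closed surface, follow the isotopy by its reverse.) Since regularity is open and dense, we may use the same perturbation $J'$ near $I$ for the link and for the knot. The monomials without chords of $K$ then count the same disks in both cases. So $r$ extends to a DGA map for the link, with the same four numbers, which fixes all other crossings. The holonomy $h$ extends in the same way.

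Let $c$ be one of $a,b_1,b_2$ in the diagram of $L_-\cup K$. At least one of the two negative quadrants at $c$ faces an unbroken arc of the circle. This gives an embedded triangle with a negative corner at $c$ and two corners on $K$. Since $K$ lies on top, one of these corners, $d$, is positive and the other, $e$, is negative. Any polygon with the same corners and the same homology class has the same boundary cycle. It therefore covers the triangle once and nothing else, so it is the triangle. Hence the coefficient of $ec$ in $\pa_-d$ is a non-zero element of the group ring.

Both $r$ and $h$ fix $d$, so
\[
r(\pa_-d)=\pa_+d=h(\pa_-d).
\]
Comparing the coefficients of $ec$, for each of the three choices of $c$, gives $m_0=m_1=m_2=1$. For $c=a$, comparing the coefficients of $eb_1b_2$ then shows that $m$ is the coefficient of $b_1b_2$ in $h(a)$.
\end{proof}

\section{Algebraic treatment of the pieces and their concatenation}\label{S:algebra}
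In this section we put the differential of each piece in standard form, and then cancel the generators in the middle of the loop.

\subsection{Mapping cylinders}
Define $\Gamma_h\colon\A_-\to\CC$ as in Theorem \ref{t:main}, with $h$ in place of $\phi$.

\begin{lma}\label{l:cyl}
After a tame change of the generators $\hat c$ of $\CC$, fixing $\A_-$ and $\A_+$, we have
\begin{equation}\label{e:cyl}
\Delta\hat c=c+h(c)+\Gamma_h(\pa c).
\end{equation}
\end{lma}

\begin{proof}
Let $p=\tau r$ if a bigon appears, and $p=r$ otherwise. Then $p$ kills the generators $\hat c$, and $p(c+h(c))=0$ by Lemma \ref{l:moves}. List the generators of $\A_-$ in order as $c_1,\dots,c_n$. Let $\CC^i$ be the sub-DGA generated by $\A_+$ and the $c_k,\hat c_k$ with $k\le i$. By Lemma \ref{l:cancel}, the restriction of $p$ to $\CC^i$ is a surjective quasi-isomorphism. So its kernel $\mathcal N^i$ is acyclic.

Suppose that each $\hat c_k$ with $k<i$ has been changed by an element of $\mathcal N^{k-1}$ so that \eqref{e:cyl} holds for it. Then
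\[
\Delta\Gamma_h+\Gamma_h\pa=\id+h
\]
on the algebra generated by $c_1,\dots,c_{i-1}$, since both sides obey the same product rule as $\Gamma_h$ and agree on generators. Applying this to $\pa c_i$ shows that $Z=c_i+h(c_i)+\Gamma_h(\pa c_i)$ is a cycle. Both $Z$ and $\Delta\hat c_i$ are killed by $p$, and their sum lies in $\CC^{i-1}$ by Lemma \ref{l:form}. Hence $Z+\Delta\hat c_i=\Delta Y$ for some $Y\in\mathcal N^{i-1}$ of degree $|\hat c_i|$. Replacing $\hat c_i$ by $\hat c_i+Y$ completes the induction.
\end{proof}

\subsection{Concatenation and the proof of Theorem \ref{t:main}}\label{s:concat}
\begin{proof}[Proof of Theorem \ref{t:main}]
We first work in $J^1(S^1\times\R)$. By Corollary \ref{c:pieces}, the DGA of $\Sigma$ is obtained by joining the pieces $\CC_j$ along the sub-DGAs $\A_j$, with $\A_N=\A_0=\A$, and extending the coefficients to $\Z_2[H_1(L\times S^1)]$. Let $h_j\colon\A_j\to\A_{j+1}$ be the holonomies, so that $\phi=h_{N-1}\cdots h_0$. Since Lemma \ref{l:cyl} fixes the ends of each piece, we may assume that \eqref{e:cyl} holds in all pieces at once.

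Order the generators as follows. Those of $\A_0$ come first. Next come the pairs $c,\hat c$ with $c\in\A_j$, for $j=N-1,\dots,1$ in turn. The generators $\hat c$ with $c\in\A_0$ come last. With the order of Subsection \ref{s:form} inside each piece, the DGA is triangular. Use Lemma \ref{l:cancel} to cancel all pairs $(\hat c,c)$ with $c\in\A_j$ and $j\ge1$. The quotient map kills these $\hat c$, and by \eqref{e:cyl} it restricts to $h_{N-1}\cdots h_j$ on $\A_j$. For a generator $c$ of $\A_0$ it therefore sends
\[
\Delta\hat c=c+h_0(c)+\Gamma_{h_0}(\pa c)\qquad\text{to}\qquad c+\phi(c)+\Gamma_\phi(\pa c).
\]
The quotient is the DGA of the theorem, and (A) completes the proof in $J^1(S^1\times\R)$.

The inclusion of the annulus identifies $T^\ast(S^1\times\R)$ with an open subset of $T^\ast\R^2$, preserving the Liouville form and the degrees. No disk has area greater than the length of the longest chord. By the monotonicity inequality, if $B\subset T^\ast(S^1\times\R)$ is a sufficiently large compact domain, a $J'$-holomorphic curve needs more area than this inside $B$ to get from $\Sigma$ to $\pa B$. Extend $J'|_B$ to an adapted structure on $T^\ast\R^2$. The disks for both structures lie in $B$, so the two DGAs are equal.
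\end{proof}

\begin{rmk}\label{r:links}
The proof applies equally to a loop of links which returns each oriented component to itself. The only new point concerns the coefficients. The base point of the $i$-th component traces out a class $\sigma_i\in H_1(L\times S^1)$. Returning to the original capping paths after one turn multiplies a chord between the $i$-th and $k$-th components by the ratio of $\sigma_i$ and $\sigma_k$. This factor is then one of the rescalings included in $\phi$. It equals $1$ for knots, and for links with $\Z_2$ coefficients.
\end{rmk}

\begin{thebibliography}{EES3}

\bibitem[Ch]{Ch}
Y. Chekanov, \emph{Differential algebra of Legendrian links}, Invent. Math. \textbf{150} (2002), 441--483.

\bibitem[DG]{DG}
G. Dimitroglou Rizell, R. Golovko, \emph{Estimating the number of Reeb chords using a linear representation of the characteristic algebra}, Algebr. Geom. Topol. \textbf{15} (2015); arXiv:1409.6278.

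\bibitem[E]{E}
T. Ekholm, \emph{Morse flow trees and Legendrian contact homology in $1$-jet spaces}, Geom. Topol. \textbf{11} (2007), 1083--1224.

\bibitem[EES1]{EES1}
T. Ekholm, J. Etnyre, M. Sullivan, \emph{Non-isotopic Legendrian submanifolds in $\R^{2n+1}$}, J. Differential Geom. \textbf{71} (2005), 85--128.

\bibitem[EES2]{EES2}
T. Ekholm, J. Etnyre, M. Sullivan, \emph{Orientations in Legendrian contact homology and exact Lagrangian immersions}, Internat. J. Math. \textbf{16} (2005), 453--532.

\bibitem[EES3]{EES3}
T. Ekholm, J. Etnyre, M. Sullivan, \emph{Legendrian contact homology in $P\times\R$}, Trans. Amer. Math. Soc. \textbf{359} (2007), 3301--3335.

\bibitem[EHK]{EHK}
T. Ekholm, K. Honda, T. K\'alm\'an, \emph{Legendrian knots and exact Lagrangian cobordisms}, J. Eur. Math. Soc. \textbf{18} (2016), 2627--2689.

\bibitem[EK]{EK}
T. Ekholm, T. K\'alm\'an, \emph{Isotopies of Legendrian $1$-knots and Legendrian $2$-tori}, J. Symplectic Geom. \textbf{6} (2008), 407--460.

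\bibitem[ENS]{ENS}
J. Etnyre, L. Ng, J. Sabloff, \emph{Invariants of Legendrian knots and coherent orientations}, J. Symplectic Geom. \textbf{1} (2002), 321--367.

\bibitem[HS]{HS}
J. Harper, M. Sullivan, \emph{A bordered Legendrian contact algebra}, J. Symplectic Geom. \textbf{12} (2014); arXiv:1204.1962.

\bibitem[K]{K}
T. K\'alm\'an, \emph{Contact homology and one parameter families of Legendrian knots}, Geom. Topol. \textbf{9} (2005), 2013--2078.

\bibitem[Ng]{Ng}
L. Ng, \emph{Computable Legendrian invariants}, Topology \textbf{42} (2003), 55--82.

\bibitem[PR]{PR}
Y. Pan, D. Rutherford, \emph{Functorial LCH for immersed Lagrangian cobordisms}, J. Symplectic Geom. \textbf{19} (2021); arXiv:1905.08730.

\bibitem[RS]{RS}
D. Rutherford, M. Sullivan, \emph{Cellular Legendrian contact homology for surfaces, part I}, Adv. Math. \textbf{374} (2020); arXiv:1608.02984.

\bibitem[Se]{Se}
P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, Z\"urich, 2008.

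\bibitem[Si]{Si}
S. Sivek, \emph{A bordered Chekanov--Eliashberg algebra}, J. Topol. \textbf{4} (2011), 73--104.

\end{thebibliography}
\end{document}
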